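\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{itemsep=0pt,topsep=2pt}
\setlist[enumerate,1]{label=\roman*)}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\poly}{\mathsf{poly}}

\title{Short Proofs of the Structure Theorems for Colorful Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Protopapas, Thilikos, and Wiederrecht described the $q$-colorful graphs that exclude a rainbow clique, all segregated grids, or a rainbow grid as a colorful minor.
The deepest of these theorems is the one on rainbow grids, whose known proofs require colored versions of the machinery behind the Graph Minor Structure Theorem.
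We deduce it from the uncolored Local Structure Theorem by breadth-first search and Menger's Theorem.
Our bounds are polynomial in both the number of colors and the order of the grid, which settles a problem left open by Gorsky, Protopapas, and Wiederrecht.
We also give short proofs of the other two theorems, and we correct one clause of the rainbow grid theorem that is false as originally stated.
\end{abstract}

\section{Introduction}

By the Grid Theorem of Robertson and Seymour \cite{GM5}, large grid minors are the only obstruction to small treewidth.
Problems with terminals, such as \textsc{Steiner Tree}, can remain tractable in the presence of large grids if the terminals are placed in a simple way, for instance on few faces of a planar graph.
Protopapas, Thilikos, and Wiederrecht \cite{PTW} developed a theory of graphs with several terminal sets to explain what ``placed in a simple way'' should mean.
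It rests on three structure theorems.
We give short proofs of all three, with their algorithms.
Our main target is the third, Theorem~\ref{thm:grid}.

\subsection{Our results}

\paragraph{Colorful graphs.}
Throughout, $q,t,k$ are positive integers, and $|G|$ and $\|G\|$ count the vertices and edges of $G$.
A \emph{$q$-colorful graph} $(G,\chi)$ gives each vertex $v$ a set $\chi(v)\subseteq[q]$ of colors.
A vertex set is \emph{restricted} if some color is absent from it.
We call $(H,\psi)$ a \emph{colorful minor} of $(G,\chi)$ if $G$ has a minor model of $H$ in which the branch set of each $v$ contains all colors of $\psi(v)$.
In a \emph{rainbow} graph every vertex has every color.
A \emph{$(q,k)$-segregated grid} is a $(qk\times qk)$-grid whose first column is divided into $q$ blocks of $k$ consecutive vertices, each block carrying its own color.
The \emph{torso} of $X\subseteq V(G)$ arises from $G[X]$ by making $N(C)$ a clique for each component $C$ of $G-X$.
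The \emph{torso treewidth} of $(G,\chi)$ is the least treewidth of the torso of a set $X$ for which all components of $G-X$ are restricted.

\paragraph{Structural results.}
The following correspond to Theorems 1.2, 1.3, and 1.4 of \cite{PTW}.

\begin{theorem}\label{thm:clique}
For every $q$-colorful graph $(G,\chi)$ one of the following holds:
\begin{enumerate}
\item the rainbow $K_t$ is a colorful minor of $(G,\chi)$, or
\item some $X\subseteq V(G)$ has a $K_{\poly(qt)}$-minor-free torso, and all components of $G-X$ are restricted.
\end{enumerate}
One outcome can be found in time $2^{\poly(qt)}|G|^3\|G\|\log|G|$.
\end{theorem}

\begin{theorem}\label{thm:seg}
For every $q$-colorful graph $(G,\chi)$ one of the following holds:
\begin{enumerate}
\item some $(q,k)$-segregated grid is a colorful minor of $(G,\chi)$, and the torso treewidth is at least $k$, or
\item the torso treewidth is at most $\poly(qk)$.
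\end{enumerate}
One outcome can be found in time $2^{\poly(qk)}|G|^3\|G\|\log|G|$.
\end{theorem}

An \emph{$\ell$-near embedding} of $G$ consists of a set $A$ of at most $\ell$ \emph{apices} and a decomposition $G-A=G_0\cup G_1\cup\dots\cup G_b$ with $b\le\ell$.
Here $G_0$ is embedded in a surface of Euler genus at most $\ell$, and the \emph{vortices} $G_1,\dots,G_b$ are disjoint and sit in disjoint disks.
The disk of $G_i$ meets $G_0$ exactly in the vertices $x_1,\dots,x_s$ of $G_0\cap G_i$, which lie on its boundary in this order, and $G_i$ has a path-decomposition $(Y_1,\dots,Y_s)$ of width at most $\ell$ with $x_j\in Y_j$.
The \emph{interior} of $G_i$ is $V(G_i)\setminus V(G_0)$.

Let $(T,\beta)$ be a tree-decomposition.
The \emph{colorful torso} $(G_t,\chi_t)$ at a node $t$ arises from $(G[\beta(t)],\chi)$ as follows.
For each neighbor $d$ of $t$, make $\beta(d)\cap\beta(t)$ a clique, and give its vertices all colors that occur outside $\beta(t)$ in the branch of $T-t$ containing $d$.
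A leaf $t$ with neighbor $d$ is \emph{restricted} if $\beta(t)\setminus\beta(d)$ is.

\begin{theorem}\label{thm:grid}
There is an $\ell\in\poly(qk)$ such that for every $q$-colorful graph $(G,\chi)$ one of the following holds:
\begin{enumerate}
\item the rainbow $(k\times k)$-grid is a colorful minor of $(G,\chi)$, or
\item $G$ has a tree-decomposition $(T,\beta)$ of adhesion at most $\ell$ such that, for every node $t$ other than a restricted leaf, there are an $\ell$-near embedding of $G_t$ and a color $i$ satisfying
\begin{enumerate}[label=(\alph*)]
\item every $v\in\beta(t)$ with $i\in\chi(v)$ is an apex or lies in the interior of a vortex, and
\item every $v\in\beta(t)$ with $i\in\chi_t(v)$ is an apex or lies in a vortex.
\end{enumerate}
\end{enumerate}
One outcome can be found in time $2^{\poly(qk)}|G|^3\|G\|\log|G|$.
\end{theorem}

The bounds in \cite{PTW} are $k^{2^{O(q)}}$ for Theorem~\ref{thm:seg} and $2^{k^{O(1)}2^{2^{O(q)}}}$ for Theorem~\ref{thm:grid}.

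\paragraph{A correction.}
The statement in \cite{PTW} asks for the interior of a vortex in (b) as well.
That version is false for every choice of $\ell$, already for $q=1$ and $k=3$; see Observation~\ref{obs:false}.
The later one-color theorem of \cite{GPW} is stated with (a) alone.

\subsection{Brief insight into our approach}

The Local Structure Theorem gives either a large clique minor or a drawing of most of $G$ in a surface.
In the first case we route paths from the colors towards the clique and stop each of them early, so that most branch sets stay untouched.
The same idea, applied to a wall, proves Theorem~\ref{thm:seg} without flat walls.

In the second case we triangulate the surface and consider \emph{zones}: breadth-first search balls with their small holes filled in.
A zone has two uses.
Its layers provide concentric cycles, and its search tree turns it into a vortex.
We pack zones greedily.
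If some color lies in few disjoint zones, then a few larger zones cover it, and these become the vortices.
Otherwise every color lies in many disjoint zones.
The key observation, Lemma~\ref{lem:link}, is that inclusion-maximal zones are automatically well connected to each other.
Menger's Theorem then attaches them to a single grid, in which we write down the rainbow grid explicitly.
Nothing is homogenized, which is why the dependence on $q$ is polynomial.

\subsection{Related work and organization of the paper}

\paragraph{Related work.}
The proof of the rainbow grid theorem in \cite{PTW} relies on the Local Structure Theorem with finite index \cite{PPTW}.
Gorsky, Protopapas, and Wiederrecht \cite{GPW} obtained polynomial bounds for $q=1$ by homogenizing transactions, an ingredient of the proof of the Graph Minor Structure Theorem.
They note that polynomial homogenization of flat walls \cite{GSW26} does not suffice for general $q$, and leave that case open.
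We use none of these results.
For $q=1$, Theorem~\ref{thm:seg} goes back to \cite{MSW,HLMR}, and Theorem~\ref{thm:clique} is also treated in \cite{Revisited,Torso}.

Several ideas below are borrowed.
Our zones are an elementary version of those that Robertson and Seymour define from the metric of a respectful tangle \cite{GM11,GM14}.
The strategy of either finding many distant vertices or sweeping all of them into vortices appears in \cite{Dvorak,DT,Liu}.
Decomposing a ball along fundamental cycles is the usual proof of bounded local treewidth \cite{Eppstein}, and rerouting a grid to collect marked vertices occurs in \cite{DFHT,GSW26}.
Lemma~\ref{lem:sort} is an argument from \cite{PTW}, Lemma~\ref{lem:global} is the standard recursion of \cite{GM10}, and Lemma~\ref{lem:annulus} is folklore.
We include their proofs.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects the tools.
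Sections~\ref{sec:clique}, \ref{sec:grid}, and \ref{sec:seg} treat rainbow cliques, rainbow grids, and segregated grids.
All imported results concern uncolored graphs.

\section{Preliminaries}\label{sec:prelim}

We write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$, and $N[U]=U\cup N(U)$.
An $h$-wall has $h$ disjoint rows and $h$ disjoint columns.
In running times we assume that the input has no isolated vertices.

\subsection{Linkages}

\begin{lemma}\label{lem:sort}
Let $Y_0,\dots,Y_N\subseteq V(G)$, with $Y_0$ linearly ordered.
Suppose that no set of fewer than $N^2v$ vertices separates any $Y_j$, $j\in[N]$, from $Y_0$.
Then there are $Nv$ disjoint paths, $v$ from each such $Y_j$, each meeting $Y_0$ exactly in its last vertex, such that the ends belonging to different $j$ lie in disjoint intervals of $Y_0$.
\end{lemma}
\begin{proof}
For each $j\in[N]$ add $Nv$ new vertices adjacent to all of $Y_j$.
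A set of fewer than $N^2v$ vertices misses a new vertex, and so does not separate the new vertices from $Y_0$.
Menger's Theorem gives disjoint paths to $Y_0$, $Nv$ from each $Y_j$.
Scan $Y_0$ until $v$ ends with the same index $j$ have been seen, keep these $v$ paths, and restart from this point with the remaining indices.
Each round costs every remaining index fewer than $v$ ends, so all indices are served.
\end{proof}

\subsection{Highly linked sets}

A set $L$ of $3\theta+1$ vertices is \emph{$\theta$-linked} if, whenever $|S|\le\theta$, some component of $G-S$ contains more than $2\theta$ vertices of $L$.
This is the \emph{big} component of $G-S$.
For $h\le\theta$, a $K_h$-model or an $h$-wall is \emph{controlled} by $L$ if, whenever $|S|<h$, all its branch sets or rows that avoid $S$ lie in the big component of $G-S$.

\begin{proposition}[Reed \cite{Reed}]\label{prop:reed}
Given a set $L$ of $3\theta+1$ vertices, in time $2^{O(\theta)}\|G\|$ one can confirm that $L$ is $\theta$-linked or find a set $S$ showing that it is not.
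\end{proposition}

\begin{proposition}[Thilikos and Wiederrecht {\cite[Theorem 4.2]{TW}}]\label{prop:wall}
If $L$ is $\theta$-linked and $\theta$ exceeds a fixed polynomial in $h$, then an $h$-wall controlled by $L$ can be found in time $2^{\poly(\theta)}|G|^2\|G\|\log|G|$.
\end{proposition}

Call $\beta_0\subseteq V(G)$ \emph{central} for $L$ if every component of $G-\beta_0$ has at most $\theta$ neighbors, and is either restricted or contains at most $2\theta$ vertices of $L$.
For example, if $|S|\le\theta$ and the big component of $G-S$ is restricted, then $S$ is central.

\begin{lemma}\label{lem:global}
Suppose that a central set is supplied on request for any $\theta$-linked set of any induced subgraph of $G$.
With at most $|G|$ requests and calls to Proposition~\ref{prop:reed}, one can build a rooted tree-decomposition of $G$ of adhesion at most $4\theta+1$ in which each node $t$ is a restricted leaf or a \emph{main node} of the following form.
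\begin{itemize}
\item There are an induced subgraph $G'$ and a set $L$ with $|L|\le3\theta+1$ such that $\beta(t)=\beta_0\cup L$, where $|\beta_0|\le\theta$ or $\beta_0$ was supplied for $(G',L)$.
\item The adhesion set towards the parent lies in $L$. The branches below $t$ are the components $C$ of $G'-\beta(t)$, attached along $N(C)$.
\end{itemize}
\end{lemma}
\begin{proof}
We process pairs $(G',L_0)$ with $|L_0|\le3\theta$, starting from $(G,\emptyset)$.
If $|G'|\le3\theta+1$, use the single bag $L=V(G')$.
Otherwise extend $L_0$ to a set $L$ of size $3\theta+1$.
If $L$ is $\theta$-linked in $G'$, request $\beta_0$.
If not, Proposition~\ref{prop:reed} gives a central set $\beta_0$ of size at most $\theta$.
Create the bag $\beta_0\cup L$, and let $C$ be a component of the rest of $G'$.
Then $|N(C)|\le4\theta+1$.
If $C$ is restricted, attach a leaf with bag $N[C]$.
Otherwise $|N(C)|\le\theta+2\theta$, and we recurse on $(G[N[C]],N(C))$.
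Each main node contains a vertex that lies in none of its ancestors, so there are at most $|G|$ of them.
\end{proof}

\subsection{Graph minor structure}

A \emph{rendition} of $G$ in a surface consists of closed disks, the \emph{cells}, and points on their boundaries, the \emph{nodes}, such that distinct cells meet only in nodes.
The nodes are vertices of $G$, and $G$ is the union of edge-disjoint subgraphs $G_c$, one per cell $c$.
The graph $G_c$ contains the nodes on $c$.
Its other vertices form the \emph{interior} of $c$ and lie in no other $G_{c'}$.
A cell with nodes $x_1,\dots,x_s$ in cyclic order is a \emph{vortex} if $s\ge4$.
It has \emph{depth} at most $d$ if $G_c$ has a path-decomposition $(Y_1,\dots,Y_s)$ with $x_j\in Y_j$ and $|Y_{j-1}\cap Y_j|\le d$.

The following is the Local Structure Theorem, applied to the wall from Proposition~\ref{prop:wall}.

\begin{proposition}[Robertson and Seymour \cite{GM16}; Gorsky, Seweryn, and Wiederrecht \cite{GSW}]\label{prop:lst}
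There is a polynomial $d=d(h)$ with the following property.
If $h\ge5$, $L$ is $\theta$-linked, and $\theta$ exceeds a fixed polynomial in $h$, then in time $2^{\poly(\theta)}|G|^2\|G\|\log|G|$ one can find
\begin{enumerate}
\item a $K_h$-model controlled by $L$, or
\item a set $A$ with $|A|\le d$ and a rendition of $G-A$ in a surface of Euler genus at most $h^2$, with at most $h^2$ vortices, each of depth at most $d$, such that for no $S\supseteq A$ with $|S|\le3d+3$ does the big component of $G-S$ lie in the interior of a cell.
\end{enumerate}
\end{proposition}

\section{Excluding a rainbow clique}\label{sec:clique}

\subsection{Finding a rainbow clique}

\begin{lemma}\label{lem:stop}
Consider at least $2p$ disjoint connected vertex sets in $(G,\chi)$, called \emph{lines}.
Suppose that, whenever $|S|<2p$, the lines avoiding $S$ lie in one component $K(S)$ of $G-S$.
Then either some such $K(S)$ is restricted, or there is a subgraph $P$ that meets at most $2qp^2$ lines and has the following property.
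For every color $i$ and every $S$ with $|S|<p$, some path in $P-S$ joins a vertex of color $i$ to a line avoiding $S$.
\end{lemma}
\begin{proof}
Let $Y$ contain one vertex from each of $2p$ lines.
If a set $S$ with $|S|<2p$ separates color $i$ from $Y$, then $K(S)$ misses color $i$, because it meets $Y$.
Otherwise take, for each color separately, $2p$ disjoint paths from that color to $Y$.
Stop each path as soon as it has met $p$ lines, and let $P$ be the union of all these paths.
If $|S|<p$, then more than $p$ paths of color $i$ avoid $S$.
Either one of them meets $p$ lines, or they all reach $Y$ and end in distinct lines.
In both cases they meet a line avoiding $S$.
\end{proof}

\begin{lemma}\label{lem:clique}
Let $h=8q^5t^2$, and take the branch sets of a $K_h$-model as lines.
Then the rainbow $K_t$ is a colorful minor of $(G,\chi)$, or $K(S)$ is restricted for some $S$ with $|S|<h/4$.
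\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:stop} with $p=q^2t$, and assume that it returns $P$.
Contract $p$ lines disjoint from $P$ to single vertices, forming a set $Y_0$.
Every line meeting $P$ is adjacent to all of $Y_0$, so no set of fewer than $p$ vertices separates a color from $Y_0$.
Lemma~\ref{lem:sort} gives disjoint paths to $Y_0$, $t$ from each color.
These $qt$ paths are pairwise adjacent.
Merge them into $t$ branch sets, each containing one path of every color.
\end{proof}

\subsection{Colorful graphs with no large rainbow clique}

The existence part of Theorem~\ref{thm:clique} needs no surfaces.
This subsection is not used for the other two theorems.

\begin{proposition}[Robertson and Seymour {\cite[(5.3)]{GM13}}]\label{prop:rooted}
Let $Z\subseteq V(G)$ with $|Z|=z$, and consider a $K_{3z}$-model in $G$.
Suppose that no separation $(A,B)$ of order less than $z$ has $Z\subseteq A$ and a branch set in $B\setminus A$.
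Then $G$ has a $K_z$-model with one vertex of $Z$ in each branch set.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:clique}, without the algorithm]
Assume that i) fails, and let $h=8q^5t^2$.
A \emph{pocket} is a restricted set $U$ with $|N(U)|<h/4$.
It \emph{covers} a $K_h$-model if it contains a branch set, in which case it contains all branch sets avoiding $N(U)$.
By Lemma~\ref{lem:clique}, every $K_h$-model is covered.
Order the pockets lexicographically by $(|N(U)|,|U|)$, breaking ties arbitrarily.
Go through them from largest to smallest, and discard a pocket whenever the remaining ones still cover all models.
Each surviving pocket $U$ then covers a model $\mathcal M_U$ that is covered by no smaller pocket and by no other survivor.

Suppose that two survivors $U,W$ intersect or are adjacent.
Let $U'=U\setminus N[W]$ and $W'=W\setminus N[U]$.
We have $N(U')\subseteq(N(U)\setminus W)\cup(N(W)\cap U)$, and symmetrically for $W'$.
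Hence $|N(U')|+|N(W')|\le|N(U)|+|N(W)|$, and we may assume that $U'$ is a smaller pocket than $U$.
Some branch set of $\mathcal M_U$ avoids $N(U)\cup N(W)$.
It lies in $U'$ or in $W$, a contradiction.

Let $X$ consist of the vertices in no survivor.
By the previous paragraph, each component of $G-X$ lies in one survivor $U$, and $N(U)\subseteq X$.
More than $3h/4$ branch sets of $\mathcal M_U$ lie in $U$, and no smaller pocket covers $\mathcal M_U$.
So Proposition~\ref{prop:rooted} applies in $G[N[U]]$ with $Z=N(U)$.
Doing this for all survivors shows that the torso of $X$ is a minor of $G$ with a vertex of $X$ in every branch set.
A $K_h$-minor of the torso would thus give a $K_h$-model in $G$ that no survivor covers.
\end{proof}

\section{Excluding a rainbow grid}\label{sec:grid}

We fix our numbers first.
Let $h=8q^5k^4$, take $d=d(h)$ from Proposition~\ref{prop:lst}, and put
\begin{gather*}
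n=k^2,\qquad N=qn,\qquad p=16n^2N^2,\qquad w=h^2d+1,\qquad u=3h^2(2h^2+3),\\
\sigma=4(p+u)+2,\qquad \rho=\sigma+12p,\qquad R=3\rho\,\bigl(3h^2+q(n+1)\bigr).
\end{gather*}
Let $\theta\ge d+(h^2+2)w(2R+1)$ be large enough for Proposition~\ref{prop:lst}.
All these numbers are polynomial in $qk$.
Until Section~\ref{sec:proof}, $L$ is a $\theta$-linked set for which outcome ii) of Proposition~\ref{prop:lst} holds.
A vertex set is \emph{small} if it contains at most $\theta$ vertices of $L$.

\subsection{Zones in a surface}

A \emph{chart} consists of a set $A\subseteq V(G)$ with $|A|+w(4R+2)\le\theta$, a triangulation $M$ of a closed connected surface $\Sigma$, and sets $\varphi(x)\subseteq V(G)\setminus A$ of size at most $w$ for $x\in V(M)$.
We allow parallel edges in $M$, but no loops.
For any part $Y$ of $M$, let $\varphi(Y)$ be the union of $\varphi(x)$ over the vertices $x$ of $Y$.
Put $B=\varphi(M)$, and call the components of $G-A-B$ \emph{pieces}.
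We require the following.
\begin{description}
\item[(C1)] For each $v\in B$, the set $M_v=\{x: v\in\varphi(x)\}$ is connected in $M$.
\item[(C2)] Each edge of $G[B]$ has both ends in $\varphi(f)$ for some face $f$. Each piece $J$ is small and is assigned to a face $f$ with $N(J)\subseteq A\cup\varphi(f)$.
\item[(C3)] Some vertices of $M$ are declared \emph{plain}. A plain vertex $x$ is either \emph{virtual}, with $\varphi(x)=\emptyset$, or \emph{real}, with $\varphi(x)=\{v\}$ and $M_v=\{x\}$; we then identify $x$ with $v$. No two virtual vertices are adjacent. Real vertices adjacent in $M$ are adjacent in $G$ or have neighbors in a common piece.
\end{description}

A \emph{region} $D$ is a set of faces, which we also view as a closed subset of $\Sigma$.
Its boundary $\partial D$ is the set of vertices incident with a face in $D$ and with a face not in $D$.
Let $G_D$ be the union of $\varphi(D)$ and the pieces assigned to faces of $D$.
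We call $D$ \emph{small} if $G_D$ is small.

Let $\overline D$ be the complementary region.
By (C1) and (C2), $(G_D,G_{\overline D})$ is a separation of $G-A$ with separator $\varphi(\partial D)$.
If $|\partial D|\le4R+2$, then the big component of $G-A-\varphi(\partial D)$ lies in one side and avoids the other.
So one side is small and the other contains more than $2\theta$ vertices of $L$.
This gives:
\begin{description}
\item[($\star$)] If $|\partial D|\le4R+2$, then exactly one of $D,\overline D$ is small, and $D$ is small whenever it is contained in the union of two small regions.
\end{description}
In particular $\Sigma$ is not small.
Single faces are small, because no piece is a big component.

\begin{lemma}\label{lem:chart}
There is a chart of Euler genus at most $h^2$ in which every cycle of length at most $2R+1$ bounds a small disk, and all non-plain vertices lie within distance $h^2+1$ of a set $F$ of at most $3h^2$ vertices.
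\end{lemma}
\begin{proof}
We draw a graph on the nodes of the rendition.
In each non-vortex cell $c$, join two nodes if $G_c$ has a path between them containing no other node.
In each vortex, draw the cycle $x_1\dots x_s$.
Nodes connected in $G-A$ are connected in this graph.
The big component of $G-A$ contains at least two nodes, as otherwise deleting at most one more vertex would leave the big component in the interior of a cell.
Keep only the component of the drawn graph containing these nodes, and cap each of its facial walks by a disk.
This does not increase the genus.
Obtain $M$ by placing a new vertex in each face of length other than three and joining it to all corners.

Let $\varphi$ be empty on the new vertices.
For a node $x$, let $\varphi(x)$ consist of $x$ and of the set $Y_{j-1}\cap Y_j$ for each vortex in which $x=x_j$, where $Y_0=\emptyset$.
Let $F$ be the set of new vertices inside vortices, and declare all vertices outside $N[F]$ plain.
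Then (C1) and (C3) hold.
An edge of $G[B]$, or a piece adjacent to $B$, lies in a non-vortex cell or in one bag $Y_j$ of a vortex.
In the first case it attaches to a vertex, an edge, or a triangular face of $M$.
In the second it attaches within $\varphi(x_j)\cup\varphi(x_{j+1})$, with indices taken cyclically.
Such pieces are small by Proposition~\ref{prop:lst}.
Every other piece is a component of $G-A$ other than the big one, and we assign it to any face.
So (C2) holds.

Suppose now that a cycle $C$ of length at most $2R+1$ bounds no small disk.
Move $\varphi(C)$ into $A$, deleting it from all sets $\varphi(x)$, and cut $\Sigma$ along $C$.
If $C$ separates $\Sigma$, discard the small side; its remaining vertices of $G$ form small pieces with all neighbors in $A$.
Cap the one or two holes by cones over new vertices with empty $\varphi$.
Add these vertices to $F$, remove from $F$ what was cut or discarded, and declare the new vertices and the copies of $V(C)$ non-plain.
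The result is a chart of smaller genus, since $C$ was non-separating or the discarded side was not a disk.
So there are at most $h^2$ such steps.
Each increases $|A|$ by at most $w(2R+1)$, $|F|$ by at most two, and the largest distance from a non-plain vertex to $F$ by at most one.
\end{proof}

Fix this chart.
Distances and balls now refer to $M$.
Let $a\in V(M)$ and $1\le r\le R$, and let $T$ be a breadth-first search tree of the ball of radius $r$ around $a$.
For each edge $e\notin T$ with both ends in the ball, the fundamental cycle of $e$ bounds a small disk $D_e$.
The \emph{zone} $Z_r(a)$ of \emph{radius} $r$ is the union of these disks.

\begin{lemma}\label{lem:zone}
The zone $Z=Z_r(a)$ has the following properties.
\begin{enumerate}
\item $Z$ is a disk containing the ball, and its boundary cycle $x_1\dots x_m$ consists of vertices at distance exactly $r$ from $a$.
\item Let $T_j$ be the path of $T$ from $x_1$ to $x_j$, where $x_{m+1}=x_1$. The faces of $Z$ are partitioned into small disks $D_1,\dots,D_m$ with $\partial D_j\subseteq T_j\cup T_{j+1}$, and for $1<j\le m$ the sets $D_1\cup\dots\cup D_{j-1}$ and $D_j\cup\dots\cup D_m$ intersect in $T_j$.
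\item Every region $D\subseteq Z$ with $|\partial D|\le2R+1$ is small.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a face with all vertices in the ball.
The sum modulo two of the disks $D_e$, over the non-tree edges $e$ of $f$, has the same boundary as $f$.
So it is $f$ or its complement.
In the latter case $f$ and at most three disks $D_e$ cover $\Sigma$, and grouping them in pairs contradicts ($\star$).
Thus $f\subseteq Z$.
In particular $T\subseteq Z$, and all vertices at distance less than $r$ are interior to $Z$.

Fundamental cycles do not cross, and two small disks do not cover $\Sigma$.
So any two disks $D_e$ are nested or have disjoint interiors.
Collapsing each maximal disk $D_e$ from its edge $e$ retracts $Z$ onto $T$, so $Z$ is contractible.
A vertex $x$ at which $Z$ is pinched would therefore disconnect $Z$.
But such an $x$ has distance $r$ and is a leaf of $T$, so $T-x$ is connected, and hence so is $Z-x$.
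Thus $Z$ is a disk.
Its boundary edges are the edges $e$ of the maximal disks $D_e$.
Let $D_j$ be the disk of $x_jx_{j+1}$.
The path $T_j$ runs along boundaries of these disks and splits $Z$ in two, which gives i) and ii).

For iii), the faces of $D$ in $D_1\cup\dots\cup D_j$ form a region with boundary in $\partial D\cup T_{j+1}$.
By ($\star$) and induction on $j$, this region is small.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $Z=Z_r(a)$ and $Z'=Z_s(b)$.
\begin{enumerate}
\item If $Z$ contains the ball of radius $s$ around $b$, then $Z'\subseteq Z$.
\item If $Z$ and $Z'$ meet, then they are nested or $\operatorname{dist}(a,b)\le r+s$. If moreover $r+s\le R$, then both lie in a zone of radius at most $r+s$.
\end{enumerate}
\end{lemma}
\begin{proof}
A zone contains every edge between two of its vertices.
So in i), each fundamental cycle defining $Z'$ bounds a disk in $Z$, and by Lemma~\ref{lem:zone} iii) this is its small disk.

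For ii), suppose that $\operatorname{dist}(a,b)>r+s$.
The ball around $b$ is connected and avoids $\partial Z$.
If it lies in $Z$, then $Z'\subseteq Z$ by i).
Otherwise $Z$ avoids $\partial Z'$, and so $Z\subseteq Z'$.
If instead $\operatorname{dist}(a,b)\le r+s$, choose $c$ within distance $s$ of $a$ and within distance $r$ of $b$.
By i), $Z_{r+s}(c)$ contains both zones.
\end{proof}

In particular, $Z_r(a)$ lies in the interior of $Z_{r+1}(a)$.

\subsection{Finding a rainbow grid}

Let $H$ be the subgraph of $M$ induced by the real vertices.
If all neighbors of a virtual vertex are plain, then they form a closed walk in $H$.
Hence a walk through this vertex can be rerouted around it in $H$.

\begin{observation}\label{obs:cycle}
Let $3\le j\le R-2$, and suppose that all vertices at distance $j-1$, $j$, or $j+1$ from $a$ are plain.
Then $H$ has a cycle that goes around the open annulus between $\partial Z_{j-2}(a)$ and $\partial Z_{j+2}(a)$.
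\end{observation}
\begin{proof}
Reroute the boundary cycle of $Z_j(a)$ around its virtual vertices.
The resulting closed walk is non-contractible in the annulus, so it contains a non-contractible cycle.
\end{proof}

A \emph{core} is a zone $Z_\sigma(a)$ that is inclusion-maximal among the zones of radius $\sigma$.
Every vertex of $M$ lies in a core.
A \emph{ring} of the core $Z_\sigma(a)$ is a cycle of $H$ bounding a disk in $Z_\rho(a)$ that has the core in its interior.

\begin{lemma}\label{lem:link}
If $|S|<p$, then all rings that avoid $S$, of all cores, lie in one component of $H-S$.
\end{lemma}
\begin{proof}
Let $Q,Q'$ be rings avoiding $S$, and suppose that the component $U$ of $H-S$ containing $Q$ does not contain $Q'$.
Let $U'$ be the component of $M-U$ containing $Q'$, and choose $s\in U'$ adjacent in $M$ to $U$.
By Lemma~\ref{lem:chart}, the non-plain vertices have at most $u$ different distances from $s$.
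So Observation~\ref{obs:cycle} applies around $s$ for at least $p$ of the values $j=4,8,\dots,\sigma-2$.
One of the resulting disjoint cycles, say $C$, avoids $S$.
It bounds a disk in $Z_\sigma(s)$ with $s$ and all neighbors of $s$ in its interior.

As $C$ is connected in $H-S$, it either avoids $U$, or lies in $U$ and avoids $U'$.
Both $U$ and $U'$ are connected and have a vertex inside $C$, so one of them lies entirely inside $C$.
Thus $Z_\sigma(s)$ contains a ring of some core $Z_\sigma(a)$, and with it one of the two sides of this ring.
If it is the side of the core, then $Z_\sigma(a)\subsetneq Z_\sigma(s)$, contrary to maximality.
Otherwise $Z_\sigma(s)\cup Z_\rho(a)=\Sigma$, contrary to Lemma~\ref{lem:merge} ii).
\end{proof}

\begin{lemma}\label{lem:annulus}
Suppose that a graph drawn in a disk has disjoint concentric cycles $Q_1,\dots,Q_m$, with $Q_1$ innermost, and $p$ disjoint $Q_1$--$Q_m$ paths.
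Then it has disjoint concentric cycles $C_1=Q_1,C_2,\dots,C_m$ and $p$ disjoint $C_1$--$C_m$ paths, each of which meets each $C_j$ in a path.
\end{lemma}
\begin{proof}
For $j=2,\dots,m$, choose $C_j$ in the disk of $Q_j$ so that its disk is minimal subject to having $C_{j-1}$ in its interior.
Choose $p$ disjoint $C_1$--$C_m$ paths, internally disjoint from $C_1\cup C_m$, with as few edges outside the cycles as possible.
A \emph{bump at level $j$} is a non-trivial subpath that meets $C_j$ exactly in its two ends.
It runs inward or outward from $C_j$.
We show that there are no bumps.

By the choice of $C_j$, an inward bump at level $j$ meets $C_{j-1}$.
Its path has visited $C_{j-1}$ before, and so has an outward bump at level $j-1$.
Hence it suffices to rule out an outward bump of least level $j$.
Together with an arc $\alpha$ of $C_j$, such a bump bounds a disk between $C_j$ and $C_m$.
Another path meeting $\alpha$ could leave this disk only towards the inside of $C_j$.
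It would have an inward bump at level $j$, which is impossible.
So we can reroute along $\alpha$ and save an edge, a contradiction.
\end{proof}

A real vertex \emph{sees} color $i$ if it has color $i$ or is adjacent in $G$ to a piece containing color $i$.
Call $Z_\rho(a)$ an \emph{$i$-zone} if all its vertices are plain and $Z_\sigma(a)$ is a core containing a vertex that sees $i$.

\begin{lemma}\label{lem:route}
Suppose that there are $q(n+1)$ pairwise disjoint zones, consisting of $n+1$ $i$-zones for each color $i$.
Then the rainbow $(k\times k)$-grid is a colorful minor of $(G,\chi)$.
\end{lemma}
\begin{proof}
Take $n$ zones of each color, numbered $1,\dots,N$, and one further zone, numbered $0$.

\smallskip\noindent\textbf{Step 1: A cylindrical grid in each zone.}
Observation~\ref{obs:cycle} gives disjoint concentric rings $Q_1,\dots,Q_{3p}$ in each zone.
A set $S$ with $|S|<p$ misses one of $Q_1,\dots,Q_p$ and a ring in another zone.
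By Lemma~\ref{lem:link}, it does not separate $Q_{p+1}$ from $Q_{3p}$ in $H$.
Menger's Theorem and Lemma~\ref{lem:annulus} now give concentric rings $C_1,\dots,C_{2p}$ and $p$ disjoint \emph{spokes}, each meeting each of these rings in a path.

\smallskip\noindent\textbf{Step 2: Attaching the zones to zone $0$.}
Obtain $H'$ from $H$ by deleting, in each zone, the closed disk bounded by $C_p$.
Let $Y_j$ consist of the first remaining vertex of each spoke of zone $j$, ordered linearly around the zone.
Let $S\subseteq V(H')$ with $|S|<p$.
In each zone, choose a spoke and one of $C_{p+1},\dots,C_{2p}$ that avoid $S$.
By Lemma~\ref{lem:link}, the chosen rings are connected in $H-S$.
They are also connected in $H'-S$, since a path that enters the disk of a chosen ring can follow that ring instead.
So $S$ separates no $Y_j$ from $Y_0$ in $H'$.

Apply Lemma~\ref{lem:sort} in $H'$ with $v=16n^2$.
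By the Erd\H{o}s--Szekeres Theorem, we can keep $4n$ paths from each $Y_j$ whose orders in $Y_j$ and in $Y_0$ agree or are opposite.
In zone $0$, the spokes of the kept paths and the rings $C_p,C_{p-1},\dots,C_{p-n+1}$ yield a grid minor $\Gamma$ with rows $1,\dots,n$, from top to bottom.
Its columns form $N$ groups of $4n$ consecutive columns, one group for each zone $j\in[N]$.

Number the columns of the group of zone $j$ from $-2n+1$ to $2n$, and number the corresponding spokes of zone $j$ in the same way.
Let $K_j$ be the set of real vertices in the closed disk of $C_1$ in zone $j$.
It is connected in $H$, because the zone is plain.
Spoke $0$ and its path join $K_j$ to the top of column $0$.
For $1\le l<n$, the tops of columns $-l$ and $l$ are joined by a \emph{detour}: follow their paths and spokes to $C_{l+1}$, and take the arc of $C_{l+1}$ that avoids spoke $0$.
All these connections are pairwise disjoint.

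\smallskip\noindent\textbf{Step 3: The branch sets.}
For $a\in[n]$, let $B_a$ initially be row $a$ of $\Gamma$ without the first $k$ and the last $k$ columns.
Distribute the zones $1,\dots,N$ so that each $B_a$ receives one zone of every color.
Suppose that zone $j$ goes to $B_b$, and consider its group of columns.
For each $a<b$, replace the part of $B_a$ strictly between columns $\pm(b-a)$ by the path that climbs these two columns and uses their detour.
This frees column $0$ above row $b$.
Add that part of the column to $B_b$, together with $K_j$ and the connection to it.
The sets $B_a$ remain disjoint and connected, and $B_a$ remains adjacent to $B_{a+1}$ in column $n-1$ of any group.

Split $B_1,\dots,B_n$ into $k$ blocks of $k$ consecutive sets.
For $b\in[k-1]$ and $l\in[k]$, make $B_{bk+1-l}$ adjacent to $B_{bk+l}$ by extending their rows to the $l$-th spare column, counted from the inside, and following that column.
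Use the right side of $\Gamma$ for odd $b$ and the left side for even $b$.
These connections are nested, and hence disjoint.
We obtain a model of the $(k\times k)$-grid in $H$ whose rows are the blocks, read in alternating directions.

\smallskip\noindent\textbf{Step 4: Returning to $G$.}
Choose a spanning tree of each branch set and one edge for each grid edge.
The grid is triangle-free, so the chosen edges form a triangle-free simple graph.
By (C3), each of them is an edge of $G$ or is realized through a piece.
A piece has at most three real neighbors, so the chosen edges realized through it have a common end.
Add the piece to the branch set of that end.
This gives a model in $G$.
Finally, if zone $j$ was taken for color $i$, then a vertex strictly inside its ring $C_1$ sees $i$.
If it does so through a piece, then all real neighbors of this piece lie in $K_j$.
So the piece belongs to no other branch set, and we add it to the one containing $K_j$.
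Now every branch set contains every color.
\end{proof}

\subsection{Locally excluding a rainbow grid}

\begin{lemma}\label{lem:local}
Suppose that the hypothesis of Lemma~\ref{lem:route} fails.
Then there are a central set $\beta_0$ and a color $i$ such that the torso of $\beta=\beta_0\cup L$ has a $\poly(qk)$-near embedding in which
\begin{enumerate}
\item all vertices of $L$ are apices,
\item every vertex of color $i$ is an apex or lies in the interior of a vortex, and
\item every neighbor of a component of $G-\beta$ containing color $i$ is an apex or lies in a vortex.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Covering a color.}
Greedily choose pairwise disjoint zones, up to $n+1$ $i$-zones for each color $i$.
The process gets stuck for some color $i$.
Let $\mathcal Z$ consist of the chosen zones and the zones $Z_\rho(s)$, $s\in F$.
Every non-plain vertex lies in the interior of a member of $\mathcal Z$.
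Every vertex that sees $i$ lies in a core $Z_\sigma(a)$, and so in the interior of $Z_\rho(a)$.
This zone meets a member of $\mathcal Z$, since otherwise it would be a further $i$-zone.

For each $Z\in\mathcal Z$, choose an inclusion-maximal zone $Z_\rho(b)\supseteq Z$ of radius $\rho$.
By Lemma~\ref{lem:merge}, $Z_{3\rho}(b)$ contains every zone of radius $\rho$ that meets $Z$.
The radii of the zones $Z_{3\rho}(b)$ sum to at most $R$.
While two of them meet, merge them by Lemma~\ref{lem:merge} ii); this does not increase the sum.
We end with at most $|\mathcal Z|$ disjoint \emph{final} zones, whose interiors contain all non-plain vertices and all vertices that see $i$.

\smallskip\noindent\textbf{The central set.}
Partition the faces of $M$ into small regions: the disks $D_j$ of the final zones, given by Lemma~\ref{lem:zone} ii), and the single faces outside the final zones.
Let $\beta_0$ be the union of $A$ and the sets $\varphi(\partial D)$ over these regions $D$.
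Then $G_D\cap\beta_0=\varphi(\partial D)$.
Each component of $G-\beta_0$ lies in one set $G_D$ and has its neighbors in $A\cup\varphi(\partial D)$.
So $\beta_0$ is central.
Moreover, each edge of the torso of $\beta$ that avoids $A\cup L$ has both ends in one set $\varphi(\partial D)$.

\smallskip\noindent\textbf{The near embedding.}
The apex set is $A\cup L$, and we delete it from all sets below.
The embedded part consists of the real vertices not interior to a final zone.
The torso edges that belong to outside faces are drawn as in $M$.
Each final zone becomes a vortex with bags $Y_j=\varphi(T_j\cup T_{j+1})\supseteq\varphi(\partial D_j)$.
The boundaries of the final zones are plain, so each set $M_v$ is a single real vertex or lies in the interior of one final zone.
Hence the vortices are disjoint and meet the embedded part only in their real boundary vertices.
If $v\in Y_{j'}\cap Y_{j''}$ with $j'<j<j''$, then the connected set $M_v$ meets both sides of $T_j$, so $v\in Y_j$.
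Thus the bags form a path-decomposition.

If $x_j$ is virtual or belongs to $L$, merge $Y_j$ into a neighboring bag.
Virtual vertices are non-adjacent, so only $O(\theta)$ consecutive bags are merged, and the width is $O(\theta wR)$.
A vortex left without boundary vertices has $O(\theta wR)$ vertices, and we add it to the apex set.

No embedded vertex sees $i$, which gives ii).
A component of $G-\beta$ adjacent to an embedded vertex outside the vortices lies in a piece adjacent to that vertex, and so misses color $i$.
This gives iii).
\end{proof}

\subsection{The proof of Theorem~\ref{thm:grid}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Run Lemma~\ref{lem:global}, and answer each request $(G',L)$ by applying Proposition~\ref{prop:lst}.
If it returns a $K_h$-model, apply Lemma~\ref{lem:clique} with $t=k^2$.
This gives a rainbow $K_{k^2}$, and hence a rainbow grid, or a central set of size at most $\theta$.
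If it returns a rendition, then Lemmas~\ref{lem:route} and~\ref{lem:local} give a rainbow grid or a central set.

Suppose that no rainbow grid is found, and consider a main node.
If $|\beta_0|\le\theta$, declare the whole bag to be the apex set.
Otherwise use the near embedding of Lemma~\ref{lem:local}.
The branch through the parent adds edges and colors only within $L$, which consists of apices.
The other branches are the components of $G'-\beta$.
So (a) and (b) follow from ii) and iii) of that lemma.

For the running time, note that $M$ has size $\poly(qk)|G|$.
Zones use only the fundamental cycles of one breadth-first search tree per vertex, so only these cycles need to be tested in Lemma~\ref{lem:chart}.
The choices in Lemma~\ref{lem:annulus} can be made by repeating the improvements in its proof.
The greedy packing in Lemma~\ref{lem:local} either gets stuck or supplies the zones for Lemma~\ref{lem:route}.
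Thus a request costs $\poly(qk)|G|^3$ time in addition to Proposition~\ref{prop:lst}, and there are at most $|G|$ requests.
\end{proof}

\begin{proof}[The algorithm of Theorem~\ref{thm:clique}]
Run the same procedure with $h=8q^5t^2$, but ignore the colors in the rendition, so that $\mathcal Z$ consists only of the zones around $F$.
We obtain a rainbow $K_t$, or a tree-decomposition whose main nodes have $\poly(qt)$-near embeddable torsos.
Let $X$ be the union of their bags.
The components of $G-X$ are restricted, and the torso of $X$ is a subgraph of a clique-sum of these torsos.
Joret and Wood \cite{JW} showed that clique-sums of $\ell$-near embeddable graphs have no $K_{\poly(\ell)}$-minor.
\end{proof}

We end this section by showing that (b) cannot be strengthened to interiors.

\begin{observation}\label{obs:false}
For every $\ell$, some $1$-colorful graph has no rainbow $(3\times3)$-grid as a colorful minor, and has no decomposition as in Theorem~\ref{thm:grid} ii) in which all vertices colored by $\chi_t$ are apices or interior to vortices.
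\end{observation}
\begin{proof}
Take a complete $(2\ell+2)$-ary tree, join the vertices of each level by a path from left to right, and color the leaves.
This graph $G$ is planar with all colored vertices on the outer face.
So its rainbow minors are outerplanar, which the $(3\times3)$-grid is not.
For large height, $G$ has large grid minors and treewidth greater than $\ell$.
Counting children shows that $|N(U)|\ge(2\ell+1)|U|$ for every set $U$ of uncolored vertices.

Suppose that the decomposition exists.
For a restricted leaf $t$ with neighbor $d$, the uncolored set $\beta(t)\setminus\beta(d)$ has at most $\ell$ neighbors.
So it is empty and $|\beta(t)|\le\ell$.
For any other node $t$, let $U$ consist of the vertices not colored by $\chi_t$ and the components of $G-\beta(t)$ adjacent to them.
Then $U$ is uncolored in $G$, and all of $N(U)$ is colored by $\chi_t$.
The boundary vertices of the vortices lie in $U$, and there are at most $\ell$ interior vertices for each of them.
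So $\chi_t$ colors at most $\ell+\ell|U|$ vertices.
Hence $(2\ell+1)|U|\le\ell+\ell|U|$, which forces $U=\emptyset$ and $|\beta(t)|\le\ell$.
Thus $G$ has treewidth less than $\ell$, a contradiction.
\end{proof}

\section{Excluding segregated grids}\label{sec:seg}

\begin{lemma}\label{lem:seg}
Let $p=q^2k$ and $h=3qp^3$, and suppose that a $\theta$-linked set controls an $h$-wall.
Then some $(q,k)$-segregated grid is a colorful minor of $(G,\chi)$, or the big component of $G-S$ is restricted for some $S$ with $|S|<2p$.
\end{lemma}
\begin{proof}
Let each line consist of a row and the interiors of the column segments leading down to the next row.
Apply Lemma~\ref{lem:stop}, and assume that it returns $P$.
Some $p$ consecutive lines avoid $P$.
Let $W$ be the subwall formed by their rows and the first $p$ columns.
Let $Y_0$ consist of the vertex following $W$ on each of these rows, ordered from top to bottom.

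If $|S|<p$, then each color is joined in $P-S$ to a line avoiding $S$.
This line avoids $W$.
It meets one of the columns $p+1,\dots,2p$ that avoids $S$, which in turn meets a row through $Y_0$ that avoids $S$.
So $S$ separates no color from $Y_0$ in $G-V(W)$, and Lemma~\ref{lem:sort} applies there with $N=q$ and $v=k$.
Contract $W$ to a $(qk\times qk)$-grid on the rows reached by the paths, and contract each path into the end of its row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seg}]
Run Lemma~\ref{lem:global} with a sufficiently large $\theta\in\poly(qk)$.
Answer each request by Proposition~\ref{prop:wall} and Lemma~\ref{lem:seg}, with $k+1$ in place of $k$.
This takes the stated time.
If no segregated grid is found, then the bags of the main nodes have size at most $4\theta+1$, and their union shows that the torso treewidth is at most $4\theta$.

Otherwise we have a model of a $(q,k+1)$-segregated grid, which contains a $(q,k)$-segregated grid.
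Suppose that the torso treewidth is less than $k$.
Then $G$ has a tree-decomposition in which each bag has size at most $k$, or equals $N[C]$ for a restricted set $C$ with $|N(C)|\le k$.
The unions of a row and a column of the model are connected and pairwise intersect, so one bag meets all of them.
A bag of size at most $k$ cannot do so.
Hence the bag is some $N[C]$.
Now $N(C)$ avoids a column and one of the $k+1$ rows carrying a color absent from $C$.
Their union meets $N[C]$ and therefore lies in $C$, a contradiction.
\end{proof}

\section{Conclusion}

The structure of colorful graphs without a rainbow grid can be read off from an ordinary rendition, after that rendition has been constructed.
We made no attempt to optimize the polynomials, which inherit large exponents from Propositions~\ref{prop:wall} and~\ref{prop:lst}.
It would be interesting to determine the correct dependence on $q$ and $k$ in Theorem~\ref{thm:grid}, even for planar graphs.

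\end{document}
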